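\documentclass{amsart}
\usepackage{amsmath,amssymb}
\def\Tor{{\rm Tor}}
\def\init{{\rm in}}
\def\U{{\mathcal U}}
\def\fa{{\mathfrak a}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}[thm]{Question}
\newtheorem{examp}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[Veronese subrings and discrete Morse theory]{Discrete Morse functions for Veronese subrings and lower bounds on their Gr\"obner degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a standard graded affine semigroup ring, or a quotient of one by a monomial ideal, whose defining ideal has a Gr\"obner basis of degree $d$. We prove two results on the Veronese subrings $R^{(c)}$.

\noindent $\triangleright$ We construct a discrete Morse function on the rank-selected divisibility poset that realizes Backelin's vanishing bound for $\Tor^{R^{(c)}}(k,k)$. For $c\ge d-1$ all of its critical cells are facets. The Veronese semigroup is then homotopically Cohen--Macaulay, and the critical cells index a minimal free resolution of $k$. This answers a question of Hersh and Welker.

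\noindent $\triangleright$ We show that this improvement of the $\Tor$ groups need not be accompanied by any improvement of Gr\"obner bases. For all $d\ge3$ and $c\ge1$ there is a squarefree monomial ideal, generated in degree $d$, such that every Gr\"obner basis of every Veronese subring of order at most $c$, in its monomial generators, has an element of degree at least $d$. Exponentially many variables in $c$ suffice.
\end{abstract}

\maketitle

\section{Introduction.}

Let $\Lambda$ be an affine semigroup whose generators $\alpha_1,\dots,\alpha_n$ lie on an affine hyperplane not containing the origin. Let $M\subsetneq\Lambda$ be a semigroup ideal, possibly empty, and write
$$R=k[\Lambda]/(M)=S/I,\qquad S=k[z_1,\dots,z_n].$$
The case $M=\emptyset$ gives toric rings, and the case $\Lambda=\mathbb N^n$ gives rings with monomial relations. Denote by $\Lambda^{(c)}$ and $R^{(c)}$ the parts of $\Lambda$ and $R$ of degree divisible by $c$.

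Laudal and Sletsj\o e \cite{LS} expressed $\Tor^{k[\Lambda]}(k,k)$ through the homology of the intervals in the divisibility order on $\Lambda$. Peeva, Reiner and Sturmfels \cite{PRS} used this to study the Koszul property, and Herzog, Reiner and Welker \cite{HRW} extended it to nonempty $M$. Hersh and Welker \cite{HW} turned a Gr\"obner basis of degree $d$ into a discrete Morse function on these intervals. It recovers, for toric rings, the vanishing theorem of Eisenbud, Reeves and Totaro \cite{ERT}.

Together with a theorem of Backelin \cite{Ba}, that vanishing shows that $R^{(c)}$ is Koszul for $c\ge d-1$. The last section of \cite{HW} asks for a Morse-theoretic proof of this fact, and also asks whether the method applies when $M\neq\emptyset$. Our first theorem does both.

For $\lambda\in\Lambda^{(c)}$ let $\Delta^c(\lambda)$ be the order complex of the open interval $(0,\lambda)$ in $\Lambda^{(c)}$, including its empty face. Let $A^c(\lambda)$ be the subcomplex of chains in which, after $0$ and $\lambda$ are adjoined, some difference of consecutive elements lies in $M$.

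\begin{thm}\label{morse}
Suppose $I$ has a Gr\"obner basis of degree at most $d$, where $d\ge2$. Let $c\ge1$, put $e=\lceil (d-1)/c\rceil$, and let $\lambda\in\Lambda$ have degree $sc>0$.
\begin{itemize}
\item[(i)] The faces of $\Delta^c(\lambda)\setminus A^c(\lambda)$ have an acyclic matching whose critical faces have dimension at least $-1+\frac{s-1}{e}$.
\item[(ii)] Over every field, $\Tor_i^{R^{(c)}}(k,k)_\lambda=0$ for $i<1+\frac{s-1}{e}$.
\item[(iii)] If $c\ge d-1$, then every critical face is a facet, and the critical faces index a basis of the minimal free resolution of $k$ over $R^{(c)}$. If also $M=\emptyset$, then $\Lambda^{(c)}$ is homotopically Cohen--Macaulay.
\end{itemize}
Moreover, the critical faces are the words of a regular language.
\end{thm}

The numerical bound (ii) is already a consequence of \cite{Ba} and \cite{ERT}. The contribution here is the matching and its homotopical consequences. The matching is modeled on Anick's chains \cite{An} and on their Morse-theoretic treatments in \cite{Br}, \cite{Sk} and \cite{JW}. It differs from these in carrying along an entire colon ideal, as in the Koszul filtrations of \cite{HHR} and \cite{CTV}.

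A natural way to approach Theorem \ref{morse}(iii) would be to find a quadratic Gr\"obner basis for $R^{(c)}$ and then quote \cite{HW}. Such a basis exists for large $c$ by \cite{ERT}; see also \cite{Sh}. In the monomial generators, however, the bounds in those papers grow with the number of variables. Our second theorem shows that no bound in terms of $d$ alone exists.

\begin{thm}\label{nogb}
Let $d\ge3$, $c\ge1$ and
$$n\ \ge\ 16(d+1)\binom{dc}{d}d^{dc}.$$
There is an ideal $J\subset k[x_1,\dots,x_n]$, generated by squarefree monomials of degree $d$, with the following property. For every $b\le c$, present $(k[x]/J)^{(b)}$ by its monomial generators. Then for every term order the initial ideal has a minimal generator of degree $d$.
\end{thm}

For $d-1\le b\le c$ these rings are Koszul. In particular, for cubic monomial ideals in $n$ variables the second Veronese subring is always Koszul, while a quadratic Gr\"obner basis can require a Veronese subring of order $\Omega(\log n)$.

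The recent nonexistence results for quadratic Gr\"obner bases in \cite{BCLLM} and \cite{DFMR} concern the Fano matroid and its relatives. Our argument is instead a count which treats all term orders at once. It uses cylinder intersections, a notion from multiparty communication complexity \cite{BNS}.

For toric rings we obtain a corresponding statement about the orders on $R^{(b)}$ that refine a given order on $S$. Refinement is defined in Section \ref{toric-section}.

\begin{thm}\label{toric}
For all $d\ge3$ and $c\ge1$ there are a normal toric ring $R=S/I$ and a term order $\prec$ with the following properties. The ideal $\init_\prec(I)$ is generated in degree at most $d+1$. For every $b\le c$, every initial ideal of $R^{(b)}$ with respect to an order refining $\prec$ has a minimal generator of degree $d$.
\end{thm}

These results fall short of the main open problems in this area. They do not decide whether smooth projective toric varieties have Koszul coordinate rings or quadratic Gr\"obner bases (see \cite{St}, \cite{Bru}). Theorem \ref{toric} says nothing about orders that do not refine $\prec$.

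Section \ref{background} fixes notation. Section \ref{matching} constructs the matching, and Section \ref{applications} deduces Theorem \ref{morse}. Theorems \ref{nogb} and \ref{toric} are proved in Section \ref{lower}. Section \ref{remarks} contains remarks and questions.

\section{Background}\label{background}

\subsection{Chains and standard monomials}

Fix a term order $\prec$ on $S$ such that $J=\init_\prec(I)$ is generated in degree at most $d$. Monomials outside $J$ are called \emph{standard}. Each element of $\Lambda\setminus M$ is represented by exactly one standard monomial, namely the $\prec$-least monomial that maps to it, and every standard monomial arises in this way. In particular $J$ does not depend on $k$. Divisors of standard monomials are standard.

Let $\U$ be the set of standard monomials whose degree is a positive multiple of $c$. Recording consecutive differences identifies the faces of $\Delta^c(\lambda)\setminus A^c(\lambda)$ with the words
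$$\sigma=[u_1|\cdots|u_r],\qquad u_i\in\U,\quad u_1\cdots u_r\mapsto\lambda .$$
The dimension of $\sigma$ is $r-2$. Following \cite{HW}, we call the monomial $u_1\cdots u_r\in S$ the \emph{content} of $\sigma$.

Deleting an element of the chain \emph{merges} two adjacent entries $u_i,u_{i+1}$. There are two cases.
\begin{itemize}
\item If $u_iu_{i+1}$ is standard, it becomes the new entry and the content is unchanged.
\item If $u_iu_{i+1}\in J$, then either the new face lies in $A^c(\lambda)$ or its content is strictly smaller with respect to $\prec$.
\end{itemize}

The same words form the basis of the normalized bar resolution of $k$ over $R^{(c)}$. After tensoring with $k$ only the merges survive in the differential. Hence, as in \cite{LS} and \cite{HRW},
\begin{equation}\label{tor}
\Tor_i^{R^{(c)}}(k,k)_\lambda\cong \tilde H_{i-2}\bigl(\Delta^c(\lambda),A^c(\lambda);k\bigr),
\end{equation}
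where the chain complexes are augmented by the empty face.

\subsection{Discrete Morse theory}

Given a matching on the Hasse diagram of a face poset, direct the matched edges upward and all other edges downward. The matching is \emph{acyclic} if there is no directed cycle. Unmatched faces are \emph{critical}. We use two standard results.
\begin{enumerate}
\item A simplicial complex with an acyclic matching in which the empty face is matched is homotopy equivalent to a CW-complex with one $0$-cell and one further cell, of the same dimension, for each critical face \cite{Fo}.
\item Suppose a complex of free modules with chosen bases has an acyclic matching along unit coefficients of its differential, and only finitely many basis elements can be reached from each one by directed paths. Then it is homotopy equivalent to a complex of free modules on the critical basis elements \cite{Sk}, \cite{JW}. The cellular version of this statement is in \cite{BW}.
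\end{enumerate}

\section{A Morse function from iterated colon ideals}\label{matching}

A generator of $J$ may divide the content of a word without dividing the product of any two adjacent entries. We handle this by passing the unused part of such a generator from each entry to the next.

\subsection{Upper sets and their colons}

Call $\fa\subseteq\U$ an \emph{upper set} if it contains every element of $\U$ that is a multiple of one of its members. Let $\min\fa$ be its set of minimal elements under divisibility.

\begin{defn}
\rm For an upper set $\fa$ and $g\in\min\fa$, let $\fa*g$ be the set of all $u\in\U$ such that either
\begin{itemize}
\item $gu\in J$, or
\item $gu$ is divisible by some $g'\in\min\fa$ with $g'\prec g$.
\end{itemize}
This is again an upper set.
\end{defn}

\begin{lem}\label{colon}
If all elements of $\min\fa$ have degree at most $ec$, then so do all elements of $\min(\fa*g)$.
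\end{lem}

\begin{proof}
Let $u\in\fa*g$. Then $gu$ is divisible by a monomial $h$ which is either a minimal generator of $J$ or an element of $\min\fa$ preceding $g$. Put $w=h/\gcd(h,g)$, so that $w$ divides $u$.

If $h\in\min\fa$, then $\deg w\le ec$ by hypothesis. If $h\in J$, then $h$ does not divide the standard monomial $u$. So $\gcd(h,g)\ne1$, and $\deg w\le d-1\le ec$.

Suppose $\deg u>ec$. Choose $u'$ of degree $ec$ with $w\mid u'\mid u$. Then $u'\in\U$ and $h\mid gu'$, so $u'\in\fa*g$. Thus $u$ is not minimal.
\end{proof}

\subsection{The matching}

Read a word $\sigma=[u_1|\cdots|u_r]$ from left to right, starting with $\fa_1=\U$. On reaching position $i$ we know that $u_i\in\fa_i$, and we proceed as follows.
\begin{enumerate}
\item Let $g_i$ be the $\prec$-least element of $\min\fa_i$ that divides $u_i$.
\item If $u_i\ne g_i$, stop and call $\sigma$ \emph{splittable}.
\item If $u_i=g_i$ and $i=r$, stop and call $\sigma$ \emph{critical}.
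\item If $u_i=g_i$ and $i<r$, put $\fa_{i+1}=\fa_i*g_i$. If $u_{i+1}\notin\fa_{i+1}$, stop and call $\sigma$ \emph{mergeable}. Otherwise go on to position $i+1$.
\end{enumerate}
If the procedure stops at position $l$, put $W(\sigma)=(g_1,\dots,g_l)$. Match each splittable word
$$[g_1|\cdots|g_{l-1}|u_l|u_{l+1}|\cdots]\quad\text{with}\quad [g_1|\cdots|g_{l-1}|g_l|u_l/g_l|u_{l+1}|\cdots].$$

\begin{lem}\label{bijection}
This rule is a bijection from splittable words to mergeable words. It preserves the content and $W$.
\end{lem}

\begin{proof}
Let $\sigma$ be splittable at position $l$. The quotient $u_l/g_l$ is standard, and its degree is a positive multiple of $c$. The monomial $u_l$ is neither in $J$ nor divisible by an element of $\min\fa_l$ preceding $g_l$. Hence $u_l/g_l\notin\fa_l*g_l$, and the partner of $\sigma$ is mergeable at position $l$.

Conversely, let a word be mergeable at position $l$, so that $u_{l+1}\notin\fa_l*g_l$. Then $g_lu_{l+1}$ is standard, and $g_l$ is the $\prec$-least element of $\min\fa_l$ dividing it. Merging these two entries therefore gives a word that is splittable at position $l$. The two operations are mutually inverse and change neither the content nor $W$.
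\end{proof}

\begin{lem}\label{acyclic}
The matching is acyclic.
\end{lem}

\begin{proof}
Write $W'<W$ if $W'$ has the $\prec$-smaller entry at the first position where the two sequences differ, or if $W$ is a proper initial segment of $W'$. This is a strict total order on finite sequences of monomials.

A directed cycle has the form
$$\sigma_0\nearrow\tau_0\searrow\sigma_1\nearrow\tau_1\searrow\cdots\searrow\sigma_0,$$
where each $\sigma_j$ is splittable, $\tau_j$ is its partner, and $\sigma_{j+1}\ne\sigma_j$. Upward steps preserve the content and downward steps cannot increase it. So the content is constant along the cycle, and every downward step merges two entries whose product is standard.

It suffices to show that $W(\sigma_{j+1})<W(\tau_j)=W(\sigma_j)$. Write $\tau_j=[u_1|\cdots|u_r]$ and $W(\tau_j)=(g_1,\dots,g_l)$. Suppose $\sigma_{j+1}$ arises by merging positions $i$ and $i+1$. Since $\sigma_{j+1}\ne\sigma_j$, we have $i\ne l$.

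If $i<l$, then $u_i=g_i$ and $u_{i+1}\in\fa_i*g_i$. As $g_iu_{i+1}\notin J$, it is divisible by an element of $\min\fa_i$ preceding $g_i$. The procedure applied to $\sigma_{j+1}$ thus produces $g_1,\dots,g_{i-1}$, followed by an entry smaller than $g_i$.

If $i>l$, then $\sigma_{j+1}$ begins with $g_1,\dots,g_l$. Since it is splittable, the procedure must continue beyond position $l$. So $W(\tau_j)$ is a proper initial segment of $W(\sigma_{j+1})$.
\end{proof}

\begin{examp}
\rm Let $c=2$, let $z_1z_2z_3$ be a minimal generator of $J$, and suppose $g_1=z_1z_4$. Then $z_2z_3\in\min\fa_2$. If $g_2$ is divisible by $z_2$ and $z_2z_3\prec g_2$, then $\fa_3$ contains every element of $\U$ divisible by $z_3$. In this way the matching detects the cubic even when it is spread over three entries.
\end{examp}

\section{Applications: homotopy type, a minimal resolution and a finite state automaton}\label{applications}

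\begin{proof}[Proof of Theorem \ref{morse}]
By Lemmas \ref{bijection} and \ref{acyclic} we have an acyclic matching. Its critical faces are the words $[g_1|\cdots|g_r]$ with
$$\fa_1=\U,\qquad g_i\in\min\fa_i,\qquad \fa_{i+1}=\fa_i*g_i .$$
The elements of $\min\U$ have degree $c$. By Lemma \ref{colon} and induction, $\deg g_i\le ec$ for all $i$. Therefore a critical word of degree $sc$ satisfies
$$s\le 1+(r-1)e .$$
Its dimension is $r-2$, which proves (i). Part (ii) follows from (i) and \eqref{tor}.

Now assume $c\ge d-1$, so that $e=1$. Then each $g_i$ has degree $c$, so $r=s$ and every critical face is a facet.

Apply the matching, for all $\lambda$ at once, to the normalized bar resolution over $R^{(c)}$. Each term of the bar differential is either a merge or removes an end entry. Merges preserve the $\Lambda$-degree of the basis element, while removing an entry lowers it. So the matching remains acyclic, and each basis element reaches only finitely many others. The matched coefficients are $\pm1$. We obtain a graded free resolution of $k$ whose basis consists of the critical words. Its basis elements in homological degree $r$ all have degree $r$ in the standard grading of $R^{(c)}$. Hence the resolution is linear and therefore minimal.

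Suppose in addition that $M=\emptyset$ and $s\ge2$. The empty face is a word with one entry of degree $sc>c$, so it is splittable. Thus $\Delta^c(\lambda)$ is homotopy equivalent to a wedge of $(s-2)$-spheres, one for each critical face. Every interval of $\Lambda^{(c)}$ is a translate of an interval $[0,\lambda]$. So $\Lambda^{(c)}$ is homotopically Cohen--Macaulay, which completes (iii).

Finally, for arbitrary $c$, consider the automaton whose states are the upper sets with all minimal elements of degree at most $ec$. There are finitely many of these. The initial state is $\U$, and every state is accepting. For each $g\in\min\fa$ there is a transition from $\fa$ to $\fa*g$ labeled $g$; its target is a state by Lemma \ref{colon}. The nonempty words accepted by this automaton are exactly the critical words.
\end{proof}

\begin{rk}
\rm The multigraded generating function of the critical words is therefore rational. It bounds the Poincar\'e series of $R^{(c)}$ coefficientwise, and equals it when $c\ge d-1$.
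\end{rk}

\section{Veronese subrings without Gr\"obner bases of small degree}\label{lower}

Here is the idea. Consider a product of $d$ generators of a Veronese subring, with one variable singled out in each generator. Whether a given $d-1$ of these generators form a standard monomial cannot depend on the variable in the remaining one. So a term order cannot keep track of whether the $d$ variables form a relation, provided the relations are chosen at random.

\subsection{A random hypergraph}

Let $H$ be a $d$-uniform hypergraph on $[n]$. A subset of $[n]$ is \emph{independent} if it contains no edge. A tuple $(v_1,\dots,v_d)\in[n]^d$ with distinct entries \emph{represents} the set $\{v_1,\dots,v_d\}$.

A \emph{cylinder intersection} is a set $Z=Z_1\cap\cdots\cap Z_d\subseteq[n]^d$ such that membership in $Z_i$ does not depend on the $i$th coordinate.

\begin{lem}\label{random}
For $d,c,n$ as in Theorem \ref{nogb}, there is a $d$-uniform hypergraph $H$ on $[n]$ with the following properties.
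\begin{itemize}
\item[(H1)] For each $b\le c$, at least half of the $db$-subsets of $[n]$ are independent.
\item[(H2)] Every cylinder intersection that represents at least $n^d/(4d^{dc})$ different $d$-sets represents an edge of $H$.
\end{itemize}
\end{lem}

\begin{proof}
Make each $d$-set an edge independently with probability $p=1/\bigl(4\binom{dc}{d}\bigr)$. The expected fraction of $dc$-sets that are not independent is at most $1/4$. By Markov's inequality, (H1) holds for $b=c$ with probability at least $1/2$. Subsets of independent sets are independent, so (H1) for $b=c$ implies it for all $b\le c$ by averaging.

There are at most $2^{dn^{d-1}}$ cylinder intersections. The hypothesis on $n$ says that $pn/(4d^{dc})\ge d+1$. Hence a fixed cylinder intersection of the size required in (H2) represents no edge with probability at most
$$\exp\bigl(-p\,n^d/(4d^{dc})\bigr)\le\exp\bigl(-(d+1)n^{d-1}\bigr).$$
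So (H2) fails with probability at most $\exp(-n^{d-1})<1/2$. With positive probability both properties hold.
\end{proof}

\subsection{Counting standard monomials}

\begin{prop}\label{main-prop}
Let $H$ be as in Lemma \ref{random}. Let $J$ be a monomial ideal in a polynomial ring $S$ that has distinguished variables $x_1,\dots,x_n$, and possibly others. Assume that for each $B\subseteq[n]$ the monomial $x^B=\prod_{v\in B}x_v$ lies in $J$ if and only if $B$ contains an edge of $H$.

Fix $b\le c$. Let $T$ be the polynomial ring with a variable $y_u$ for each monomial $u\notin J$ of degree $b$, and let $L$ be the kernel of the map $T\to S/J$, $y_u\mapsto u$. Then for every term order $<$ on $T$, the ideal $\init_<(L)$ has a minimal generator of degree $d$.
\end{prop}

\begin{proof}
Call $u_1\cdots u_r\in S$ the content of $y_{u_1}\cdots y_{u_r}$. A monomial of $T$ lies outside $\init_<(L)$ if and only if its content is not in $J$ and it is the $<$-least monomial with that content.

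Call a family of $b$-subsets $B_1,\dots,B_r$ of $[n]$ \emph{good} if the sets are pairwise disjoint, their union is independent, and
$$y_{x^{B_1}}\cdots y_{x^{B_r}}\notin\init_<(L).$$
Subfamilies of good families are good. Every independent set of size $db$ has a unique partition into a good family of $d$ sets.

\medskip\noindent\emph{Step 1: counting.} Since $n\ge(dc)^2$, property (H1) shows that the number $N$ of independent $db$-sets satisfies
$$N\ \ge\ \frac12\binom{n}{db}\ \ge\ \frac{n^{db}}{4\,(db)!}.$$
For each such set, order the $d$ blocks of its good partition and mark one element $v_i$ in the $i$th block. Write that block as $K_i\cup\{v_i\}$ with $|K_i|=b-1$. This produces $N\,d!\,b^d$ different tuples $(K_1,\dots,K_d;v_1,\dots,v_d)$.

There are at most $\bigl(n^{b-1}/(b-1)!\bigr)^d$ possibilities for $(K_1,\dots,K_d)$. Fix one that occurs most often, and let $Y\subseteq[n]^d$ be the set of tuples $(v_1,\dots,v_d)$ occurring with it. Using $(db)!/(b!)^d\le d^{db}$ we get
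$$|Y|\ \ge\ \frac{N\,d!\,(b!)^d}{n^{d(b-1)}}\ \ge\ \frac{d!\,n^d}{4}\cdot\frac{(b!)^d}{(db)!}\ \ge\ \frac{d!\,n^d}{4\,d^{dc}} .$$
So $Y$ represents at least $n^d/(4d^{dc})$ different $d$-sets.

\medskip\noindent\emph{Step 2: inserting an edge.} Let $Z_i$ be the set of $(v_1,\dots,v_d)\in[n]^d$ for which the sets $K_j\cup\{v_j\}$, $j\ne i$, have size $b$ and form a good family. This condition does not involve $v_i$, so $Z=Z_1\cap\dots\cap Z_d$ is a cylinder intersection. It contains $Y$, because subfamilies of good families are good.

By (H2), some $(v_1,\dots,v_d)\in Z$ represents an edge of $H$. Put $B_j=K_j\cup\{v_j\}$ and
$$m=y_{x^{B_1}}\cdots y_{x^{B_d}} .$$
The content of $m$ is divisible by $x_{v_1}\cdots x_{v_d}\in J$, so $m\in\init_<(L)$. On the other hand, any $d-1$ of the sets $B_j$ form a good family. So no proper divisor of $m$ lies in $\init_<(L)$, and $m$ is a minimal generator of degree $d$.
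\end{proof}

\begin{proof}[Proof of Theorem \ref{nogb}]
Apply Proposition \ref{main-prop} with $S=k[x_1,\dots,x_n]$ and $J=(x^E: E\in H)$.
\end{proof}

\subsection{Toric rings}\label{toric-section}

Let $R=S/I$ be toric and $J=\init_\prec(I)$. Present $R^{(b)}$ as a quotient of the ring $T$ of Proposition \ref{main-prop}. A term order $<$ on $T$ \emph{refines} $\prec$ if $m<m'$ whenever $m$ and $m'$ have the same degree and the content of $m$ precedes that of $m'$.

For such an order, the initial ideal of $R^{(b)}$ is $\init_<(L)$. Indeed, among all monomials of $T$ with a given image in $R$, the least possible content is the standard monomial of $S$ with that image. This content is attained, by factoring it into monomials of degree $b$.

\begin{proof}[Proof of Theorem \ref{toric}]
Take $n$ and $H$ as in Lemma \ref{random}. Let $R$ be the $d$th Veronese subring of $k[t_1,\dots,t_n]$. It is normal, and it is a quotient of the polynomial ring $S$ with a variable $z_w$ for each monomial $w$ of degree $d$ in the $t_v$.

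Order these variables so that the $z_{t^E}$ with $E\in H$ are smallest, the variables $x_v:=z_{t_v^d}$ come next, and all others follow. Let $\prec$ be the resulting reverse lexicographic order. The standard monomial over a given monomial in the $t_v$ is found greedily: choose the smallest variable $z_w$ such that $w$ divides it, divide by $w$, and repeat.

We first bound the Gr\"obner degree. Let $z_{w_1}\cdots z_{w_r}$ be nonstandard, with its factors in weakly increasing order. Then for some $i$ there is $z_w\prec z_{w_i}$ with $w\mid w_i\cdots w_r$. Since $\deg w=d$, it already divides the product of at most $d$ of $w_i,\dots,w_r$. The corresponding variables, together with $z_{w_i}$, form a nonstandard divisor of degree at most $d+1$. Hence $J=\init_\prec(I)$ is generated in degree at most $d+1$.

Next let $B\subseteq[n]$. The monomial $x^B$ maps to $\prod_{v\in B}t_v^d$. If $B$ contains an edge, the greedy procedure begins with a variable $z_{t^E}$, so $x^B\in J$. If $B$ is independent, no $t^E$ is ever available and the procedure returns $x^B$, so $x^B\notin J$. Thus $J$ satisfies the hypothesis of Proposition \ref{main-prop}, and the theorem follows.
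\end{proof}

\section{Some remarks and open questions}\label{remarks}

\begin{rk}
\rm For a monomial ring $S/J$ and $c\ge d-1$, Lemma \ref{colon} says the following. In $(S/J)^{(c)}$, the colon of an ideal generated by degree one monomials by a further such monomial is again generated by degree one monomials. So Theorem \ref{nogb} provides algebras that are strongly Koszul in the sense of \cite{HHR}, and whose Gr\"obner degree in the monomial generators is arbitrarily large for every term order. Theorem \ref{morse} nevertheless gives each of them a Morse function with the fewest possible critical cells.
\end{rk}

\begin{qn}
Is there a function $c(d)$ such that, whenever a toric ring has a Gr\"obner basis of degree $d$, its Veronese subring of order $c(d)$ has a quadratic Gr\"obner basis?
\end{qn}

Theorem \ref{toric} shows that such a basis cannot in general be obtained by refining the given order. It does not answer the question, since the ring used there has a quadratic Gr\"obner basis for a different order.

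\begin{qn}
What is the least $c$ such that, for every cubic squarefree monomial ideal in $n$ variables, the Veronese subring of order $c$ has a quadratic Gr\"obner basis in its monomial generators?
\end{qn}

Theorem \ref{nogb} gives a lower bound of order $\log n$, while the upper bound from \cite{ERT} is linear in $n$.

\begin{qn}
Does Theorem \ref{nogb} remain true if linear changes of coordinates are allowed in the Veronese subring?
\end{qn}

\end{document}
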